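\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{case}{Case}

\newcommand{\co}{\operatorname{co}}
\newcommand{\R}{\mathbb{R}}

\title{The optimal rate of Hausdorff convexification under Minkowski addition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}\maketitle

\begin{abstract}
Let $d(A)$ be the Hausdorff distance from a compact set $A\subset\R^n$ to its convex hull, and let $A(k):=\frac1k(A+\dots+A)$. Van Hintum \cite{vH} proved that $d(A(n))\leq\big(1-\frac{n-1}{n(2n-1)}\big)d(A)$ and asked whether the constant can be lowered to $1-\frac1n$. We show that it can. More generally, for every $n\geq2$, every $k\geq1$ and every norm on $\R^n$, we prove
$$d(A(k))\leq\min\left\{1,\frac{n-1}{k}\right\}d(A),$$
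and this constant is always attained. We also find the optimal form of the Dyn--Farkhi inequality in every dimension: in the Euclidean norm, compact sets with $d(A_i)\leq d_i$ and $d_1\geq d_2\geq\dots$ satisfy
$$d(A_1+\dots+A_k)\leq\max\left\{d_1+\dots+d_{n-1},\sqrt{d_1^2+\dots+d_n^2}\right\}.$$
Finally, we show that the sequence $d(A(k))$ need not be monotone when $n\geq5$.
\end{abstract}

\section{Introduction}
For sets $A,B\subset\R^n$, write $A+B:=\{a+b:a\in A,b\in B\}$ for their \emph{Minkowski sum} and $\co(A)$ for the \emph{convex hull} of $A$. The $k$th \emph{Minkowski average} of $A$ is $A(k):=\{\frac1k(a_1+\dots+a_k):a_i\in A\}$. For compact $A$ these averages converge to $\co(A)$ \cite{Starr,EG}, and the speed of convergence has been measured in many ways, see e.g.\ \cite{Cassels,Schneider,DF,FMMZ16} and the survey \cite{FMMZ18}.

We measure it by the Hausdorff distance. Given a norm $\|\cdot\|$ on $\R^n$ and a nonempty compact set $A$, put
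$$d(A):=\max_{x\in\co(A)}\min_{a\in A}\|x-a\|.$$
Fradelizi, Madiman, Marsiglietti, and Zvavitch \cite{FMMZ16,FMMZ18} showed that
\begin{equation}\label{step}
d(A(k+1))\leq\frac{k}{k+1}\,d(A(k))\qquad\text{for }k\geq n.
\end{equation}
Van Hintum \cite{vH} recently located the point at which convexification must begin. He constructed nonconvex sets with $d(A(k))=d(A)$ for all $k\leq n-1$, and he proved that in the Euclidean norm
$$d(A(n))\leq\left(1-\frac{n-1}{n(2n-1)}\right)d(A)\qquad\text{for }n\geq2.$$
For $n=2$, a theorem of Meyer \cite{Meyer24} gives the better constant $1/\sqrt2$. The following statement was raised as a question in \cite{vH}, and was conjectured for $n=2$ in \cite[Conjecture 1.1]{Meyer26b}.

\begin{conj}\label{question}
In the Euclidean norm, every nonempty compact $A\subset\R^n$ with $n\geq2$ satisfies
$$d(A(n))\leq\left(1-\frac1n\right)d(A).$$
\end{conj}

Our main result proves this, and determines the best constant for every number of summands and every norm.

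\begin{thm}\label{main}
Let $n\geq2$ and fix any norm on $\R^n$. For every nonempty compact $A\subset\R^n$ and every $k\geq1$, we have
$$d(A(k))\leq\min\left\{1,\frac{n-1}{k}\right\}d(A).$$
Moreover, there is a compact set $A$ with $d(A)>0$ for which equality holds for all $k$.
\end{thm}

Next we allow the summands to differ. Dyn and Farkhi \cite{DF} conjectured that $d(A+B)^2\leq d(A)^2+d(B)^2$ in the Euclidean norm. This is true in the plane \cite{Meyer24} and false for $n\geq3$ \cite{FMMZ18}, even if $A=B$ \cite{vH}. Other planar norms are treated in \cite{Meyer26a,Meyer26b}. Our second result gives the correct inequality in all dimensions.

\begin{thm}\label{distinct}
Let $n\geq2$ and $d_1\geq\dots\geq d_k\geq0$, and put $d_i:=0$ for $i>k$. In the Euclidean norm, the maximum of $d(A_1+\dots+A_k)$ over all nonempty compact sets $A_i\subset\R^n$ with $d(A_i)\leq d_i$ equals
$$\max\left\{d_1+\dots+d_{n-1},\ \sqrt{d_1^2+\dots+d_n^2}\right\}.$$
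For an arbitrary norm the same holds with the square root replaced by
$$\beta:=\max\big\{d(\{-u_1,u_1\}+\dots+\{-u_n,u_n\}):\|u_i\|\leq d_i\big\}.$$
\end{thm}

For $n=k=2$, the Euclidean statement is Meyer's theorem. For $n\geq3$ we have $2d_1d_2\geq d_n^2$, so the Euclidean maximum is simply $d_1+\dots+d_{n-1}$. Theorem \ref{distinct} does not contain Theorem \ref{main}. With all $d_i=1$ it gives $\sqrt2$ in the Euclidean plane and $n$ in the $\ell_1$-norm, whereas equal summands always give $n-1$.

One might hope to explain Theorem \ref{main} by extending \eqref{step} to $k=n-1$. Our last result shows that this is impossible for $n\geq3$, and that before the threshold a further summand can even increase the distance.

\begin{thm}\label{examples}
Equip $\R^n$ with the Euclidean norm.
\begin{enumerate}
\item[(i)] If $n\geq3$, there is a finite set $A\subset\R^n$ with $d(A(n))>\frac{n-1}{n}d(A(n-1))$.
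\item[(ii)] If $2\leq k\leq n-3$, there is a compact set $A\subset\R^n$ with $d(A(k+1))>d(A(k))$.
\end{enumerate}
\end{thm}

Together with van Hintum's example, part (i) shows that the range $k\geq n$ in \eqref{step} is exact for every $n\geq3$. Part (ii) shows that for $n\geq5$ the eventual monotonicity of $d(A(k))$ proved in \cite{FMMZ16,FMMZ18} cannot be upgraded to monotonicity. We do not know whether $d(A(k+1))\leq d(A(k))$ always holds when $k\geq2$ and $k\in\{n-2,n-1\}$.

Both upper bounds come from an exchange argument. Among all representations of a given point as a convex combination, we choose an extremal one, and then exchange one of its points for a point supplied by the definition of $d$. The equality case of Theorem \ref{main} is the set constructed in \cite{vH}; what we add is that it stays extremal for $k\geq n$.

\section{Proofs}
We use the Shapley--Folkman lemma \cite{Starr} in the following form. If $k\geq n$ and $A_1,\dots,A_k\subset\R^n$ are nonempty, then every point of $\co(\sum_iA_i)=\sum_i\co(A_i)$ lies in $\sum_{i\in I}\co(A_i)+\sum_{i\notin I}A_i$ for some set $I$ of size $n$. For compact sets it follows that
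\begin{equation}\label{SF}
d(A_1+\dots+A_k)\leq\max_{|I|=n}d\Big(\sum_{i\in I}A_i\Big).
\end{equation}
We also use the standard version of Carath\'eodory's theorem in which one point is prescribed.

\begin{lem}\label{exchange}
Let $S\subset\R^N$ be finite, $p\in\co(S)$ and $c\in\R^N$. Then $p\in\co(S'\cup\{c\})$ for some $S'\subset S$ with $|S'|\leq N$.
\end{lem}
\begin{proof}
We may assume $p\neq c$. Let $q$ be the last point of $\co(S)$ on the ray from $c$ through $p$, so that $p\in[c,q]$. The point $q$ lies in a supporting hyperplane $H$ of $\co(S)$, so $q\in\co(S\cap H)$. Now apply Carath\'eodory's theorem in $H$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem \ref{main}]
Put $C:=\co(A)$. Since $A\subset A(k)\subset C$, we have $d(A(k))\leq d(A)$, which settles $k\leq n-1$. By \eqref{SF}, we have $k\,d(A(k))\leq n\,d(A(n))$ for $k\geq n$, so it remains to treat $k=n$. We may assume that $d(A)=1$ and, after a translation, that the point of $C$ to be approximated is the origin. Thus we have to find $n$ points of $A$, not necessarily distinct, whose sum has norm at most $n-1$. The first case uses the idea of Case 1 in \cite{vH}.

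\begin{case}
$-a\in(n-1)C$ for some $a\in A$.
\end{case}
Write $-a=(n-1)q$ with $q\in C$, and choose $a'\in A$ with $\|a'-q\|\leq1$. Then $\|a+(n-1)a'\|\leq n-1$, as required.

\medskip
From now on, assume that there is no such $a$. Call a tuple $(v_0,\dots,v_n)\in A^{n+1}$ \emph{surrounding} if $0\in\co\{v_0,\dots,v_n\}$. The surrounding tuples form a compact set, which is nonempty by Carath\'eodory's theorem. By Lemma \ref{exchange}, any $a\in A$ can be \emph{inserted} into any surrounding tuple: for some $r$, replacing $v_r$ by $a$ gives another surrounding tuple.

Consider a surrounding tuple, and write $\sum_i\lambda_iv_i=0$ with $\lambda_i\geq0$ and $\sum_i\lambda_i=1$. If $\lambda_j\geq1/n$, then
$$-v_j=(n\lambda_j-1)v_j+\sum_{i\neq j}n\lambda_iv_i\in(n-1)C,$$
which we have excluded. Hence the numbers $t_i:=1-n\lambda_i$ satisfy
\begin{equation}\label{sigma}
\sigma:=\sum_{i=0}^nv_i=\sum_{i=0}^nt_iv_i,\qquad t_i>0,\qquad\sum_{i=0}^nt_i=1.
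\end{equation}
In particular, the sum of a surrounding tuple lies in its convex hull.

\begin{case}
$n\geq3$, or the norm is Euclidean.
\end{case}
By John's theorem \cite{John}, there is an inner product whose norm $|\cdot|$ satisfies $\|y\|\leq|y|\leq\sqrt n\,\|y\|$ for all $y$. If the norm is Euclidean, we take $|\cdot|=\|\cdot\|$. Either way,
$$\|y\|\leq|y|\leq(n-1)\|y\|\qquad\text{for all }y\in\R^n.$$
Choose a surrounding tuple that maximizes $\sum_{i<j}\langle v_i,v_j\rangle$. By \eqref{sigma}, there is $a\in A$ with $\|\sigma-a\|\leq1$. Insert $a$, say in place of $v_r$, and let $s:=\sum_{i\neq r}v_i$. The insertion changes the maximized quantity by $\langle a-v_r,s\rangle$, so this number is at most $0$. Since $\sigma=s+v_r$, we get
$$|s|^2\leq|s|^2+\langle v_r-a,s\rangle=\langle\sigma-a,s\rangle\leq|\sigma-a|\,|s|.$$
Hence $\|s\|\leq|s|\leq|\sigma-a|\leq n-1$. As $s$ is a sum of $n$ points of $A$, this finishes the case, and already proves Conjecture \ref{question}.

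\begin{case}
$n=2$ and the norm is arbitrary.
\end{case}
It is enough to prove the theorem for strictly convex norms, since we can apply it to $\|\cdot\|+\eta\|\cdot\|_2$ and let $\eta\to0$. So assume that the norm is strictly convex. Choose a point $p\in C$ and a surrounding triple $(v_0,v_1,v_2)$ that together minimize
$$\rho:=\max_i\|v_i-p\|.$$

First suppose that $\rho\leq1$. By \eqref{sigma} and Lemma \ref{exchange}, we have $\sigma\in\co\{p,v_i,v_j\}$ for some $i,j$. Write $\sigma-p=\alpha(v_i-p)+\alpha'(v_j-p)$, where without loss of generality $0\leq\alpha'\leq\alpha\leq1$. Then $\|\sigma-v_i\|\leq(1-\alpha)+\alpha'\leq1$, and $\sigma-v_i$ is a sum of two points of $A$.

Now suppose that $\rho>1$, and let $B$ be the closed ball with center $p$ and radius $\rho$. We claim the following.
\begin{quote}
If a surrounding triple lies in $B$ and has one entry in the interior of $B$, then its other two entries lie on $\partial B$ and have midpoint $p$.
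\end{quote}
Indeed, the midpoint $m$ of the other two entries lies in $C$ and is within distance $\rho$ of both. If $m\neq p$, then by strict convexity, moving $p$ slightly towards $m$ brings all three distances below $\rho$, a contradiction. So $m=p$. The two distances are therefore equal, and by minimality they equal $\rho$.

Some point of $A$ is within distance $1$ of $p$. After inserting it and relabeling, we may assume that $v_0$ is in the interior of $B$. By the claim,
$$v_1=p-\rho e,\qquad v_2=p+\rho e,\qquad\|e\|=1.$$
If we insert a point $a\in A$ from the interior of $B$, it must replace $v_0$, as otherwise the new triple would have two entries in the interior. So $(a,v_1,v_2)$ is surrounding for every such $a$. For $|\theta|<\rho-1$, the point $p+\theta e\in C$ is within distance $1$ of some $a\in A$, and this $a$ is in the interior of $B$. Letting $\theta\to\mp(\rho-1)$ and using compactness, we find surrounding triples $(a_1,v_1,v_2)$ and $(a_2,v_1,v_2)$ such that
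$$u_1:=a_1-(v_1+e)\qquad\text{and}\qquad u_2:=a_2-(v_2-e)$$
have norm at most $1$.

Put $w:=-(v_1+v_2)$. Applying \eqref{sigma} to $(a_1,v_1,v_2)$ gives
$$w=t_1(a_1-v_1)+t_2(a_1-v_2)=(t_1+t_2)(u_1+e)-2\rho t_2e.$$
Together with the symmetric computation for $(a_2,v_1,v_2)$, this shows that
$$w=\tau_1u_1+\gamma_1e=\tau_2u_2-\gamma_2e\qquad\text{for some }\tau_1,\tau_2\in[0,1]\text{ and }\gamma_1,\gamma_2\leq1.$$
If $\gamma_1$ and $\gamma_2$ are both negative, then $w$ lies on the segment from $\tau_1u_1$ to $\tau_2u_2$, so $\|v_1+v_2\|\leq1$. Otherwise, by symmetry, we may assume $\gamma_1\geq0$. Since
$$a_1+v_2=u_1+e-w=(1-\tau_1)u_1+(1-\gamma_1)e,$$
we obtain
$$\|v_1+v_2\|+\|a_1+v_2\|\leq(\tau_1+\gamma_1)+(1-\tau_1)+(1-\gamma_1)=2.$$
One of these two sums therefore has norm at most $1$, which completes the last case.
\end{proof}

\begin{proof}[Proof of the equality statement in Theorem \ref{main}]
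Choose a unit vector $e$ and a linear functional $\phi$ with $\phi(e)=1$ and $|\phi(y)|\leq\|y\|$ for all $y$. Let $T\subset\ker\phi$ be an $(n-1)$-dimensional simplex with vertex set $V=\{v_1,\dots,v_n\}$, where $\sum_iv_i=0$. Following \cite{vH}, define for $h\geq0$
$$B_h:=T\cup(V+he).$$
Then $\co(B_h)=T+[0,h]e$, so $d(B_h)\leq h$. Given $L>0$, dilate $T$ until
\begin{equation}\label{far}
\Big\|\sum_i\nu_iv_i+\theta e\Big\|\geq L\qquad\text{whenever }\sum_i\nu_i=0,\quad\max_i\nu_i\geq\frac1n,\quad\theta\in\R.
\end{equation}
This is possible because $V$ is affinely independent and $e\notin\ker\phi$.

Take $L:=n$ and $A:=B_1$. Fix $k$, put $m:=\min\{k,n-1\}$, and consider
$$x:=(k-m)v_1+\frac mn\sum_iv_i+ke\in k\co(A).$$
Let $y$ be a sum of $k$ points of $A$. If at most $k-m$ of them lie in $V+e$, then $\|x-y\|\geq\phi(x-y)\geq m$. Otherwise, either $v_1+e$ is used at least $k-m+1$ times, or $v_i+e$ is used for some $i\neq1$. In both cases, writing $y=\sum_i\mu_iv_i+\theta e$ with $\sum_i\mu_i=k$, some $\mu_i$ exceeds the corresponding coefficient of $x$ by at least $1-\frac mn\geq\frac1n$. Then $\|x-y\|\geq n$ by \eqref{far}. Hence $d(A(k))\geq m/k$ for all $k$. In particular $d(A)=1$, and equality holds for every $k$.
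\end{proof}

Theorem \ref{distinct} rests on the following refinement of the Shapley--Folkman lemma, valid in any norm. In the plane, this dichotomy is due to Meyer \cite[Lemma 3.8]{Meyer24}, see also \cite{Meyer26a}.

\begin{lem}\label{dichotomy}
Let $A_1,\dots,A_n\subset\R^n$ be nonempty and compact, and let $x\in\sum_i\co(A_i)$. Then at least one of the following holds.
\begin{enumerate}
\item[(a)] $x\in A_j+\sum_{i\neq j}\co(A_i)$ for some $j$.
\item[(b)] $x\in\sum_i[a_i,b_i]$ for some $a_i,b_i\in A_i$ with $\|a_i-b_i\|\leq2d(A_i)$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that (a) fails. We use the lifting from the usual proof of the Shapley--Folkman lemma. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$. The sets $A_i\times\{e_i\}$ and the point $\hat x:=\frac1n(x,e_1+\dots+e_n)$ lie in an affine subspace of dimension $2n-1$. For nonempty subsets $S_i\subset A_i$,
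$$x\in\sum_i\co(S_i)\quad\Longleftrightarrow\quad\hat x\in\co\Big(\bigcup_iS_i\times\{e_i\}\Big).$$
As (a) fails, every convex combination of lifted points that equals $\hat x$ uses at least two points of each $A_i\times\{e_i\}$. A combination of at most $2n$ points thus uses exactly two of each, and such a combination exists by Carath\'eodory's theorem.

So there are $a_i,b_i\in A_i$ with $x\in\sum_i[a_i,b_i]$. By compactness, we can choose them to minimize $\sum_i\|a_i-b_i\|$. Fix $j$, and take $c\in A_j$ within distance $d(A_j)$ of $\frac12(a_j+b_j)$. By Lemma \ref{exchange} with $N=2n-1$, the point $\hat x$ is a convex combination of $(c,e_j)$ and $2n-1$ of the $2n$ points $(a_i,e_i),(b_i,e_i)$. Two points are needed for each index, so the omitted point has index $j$, say it is $(b_j,e_j)$. Then $x\in[a_j,c]+\sum_{i\neq j}[a_i,b_i]$, and minimality gives
$$\|a_j-b_j\|\leq\|a_j-c\|\leq\tfrac12\|a_j-b_j\|+d(A_j).$$
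This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{distinct}]
For the upper bound we may assume $k=n$, by \eqref{SF} if $k>n$ and by adding summands $\{0\}$ if $k<n$. Apply Lemma \ref{dichotomy} to a point $x\in\sum_i\co(A_i)$. In case (a), we approximate the $n-1$ convexified summands separately and find a point of $\sum_iA_i$ within distance $\sum_{i\neq j}d_i\leq d_1+\dots+d_{n-1}$ of $x$. In case (b), the set $\sum_i\{a_i,b_i\}$ is a translate of one of the sets in the definition of $\beta$, so it has a point within distance $\beta$ of $x$.

Conversely, the value $\beta$ is attained by taking $A_i=\{-u_i,u_i\}$ for $i\leq n$ and $A_i=\{0\}$ for $i>n$. To attain $L:=d_1+\dots+d_{n-1}$, which we may assume to be positive, put $m:=\min\{k,n-1\}$ and choose $T$ satisfying \eqref{far}. Take $A_i=B_{d_i}$ for $i\leq m$ and $A_i=\{0\}$ for $i>m$. The point $x:=Le=\frac mn\sum_iv_i+Le$ lies in $\sum_i\co(A_i)$. A sum of points of $T$ is at distance at least $\phi(x)=L$ from $x$. Any other point of $\sum_iA_i$ has some $v_i$-coefficient at least $1\geq\frac mn+\frac1n$, so it is at distance at least $L$ by \eqref{far}.

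It remains to compute $\beta$ in the Euclidean norm, for which we round at random as in \cite{Cassels}. Let $x=\sum_i\theta_iu_i$ with $|\theta_i|\leq1$, and let $\xi_i\in\{-1,1\}$ be independent with means $\theta_i$. Then
$$\mathbb{E}\Big\|x-\sum_i\xi_iu_i\Big\|^2=\sum_i(1-\theta_i^2)\|u_i\|^2\leq d_1^2+\dots+d_n^2.$$
Orthogonal vectors $u_i$ of lengths $d_i$ and $x=0$ show that this bound is attained.
\end{proof}

We finish with the two counterexamples. For the first, we choose a simplex whose center is the deepest hole of the lattice it generates, using a perturbation of the lattice $A_n^*$. We then add points that make these holes shallower in the $(n-1)$-fold sum, but leave one of the same depth in the $n$-fold sum.

\begin{proof}[Proof of Theorem \ref{examples}(i)]
Put $N:=n+1$, and let $H_m$ be the hyperplane of points $(y_0,\dots,y_n)\in\R^N$ with coordinate sum $m$. Let $V=\{e_0,\dots,e_n\}$ be the standard basis, $T:=\co(V)$, and $u:=\frac1N(1,\dots,1)$. The $m$-fold sum $V_m:=mV(m)$ consists of the nonnegative integer points of $H_m$. Write $c_j(y):=y_0+\dots+y_{j-1}$. For $0\leq\delta<1$, the quadratic form
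$$Q_\delta(w):=\sum_{0\leq i<j\leq n}\big(c_j(w)-c_i(w)\big)^2-\delta\sum_{j=0}^nw_j^2$$
is positive definite on $H_0$ and invariant under cyclic shifts of the coordinates. It makes each $H_m$ an $n$-dimensional Euclidean space, in which we now measure distances. The number $R:=Q_\delta(e_j-u)^{1/2}$ does not depend on $j$. We claim that for small $\delta>0$:
\begin{enumerate}
\item[(1)] the distance from $nu$ to $z\in V_n$ equals $R$ if $z\in\{0,1\}^N$, and exceeds $R$ otherwise;
\item[(2)] every $y\in(n-1)T$ outside $u+V_{n-2}$ is at distance less than $R$ from $V_{n-1}$.
\end{enumerate}

For (1), put $w:=z-nu$. If $z\in\{0,1\}^N$, then $w=u-e_r$ for some $r$, which has length $R$. In general $c_j(w)\equiv j/N\pmod 1$, so $c_0(w),\dots,c_n(w)$ are distinct multiples of $1/N$. Thus $Q_0(w)$ is smallest exactly when they are consecutive multiples in some order. This forces $|w_j|<1$ for all $j$, that is, $z\in\{0,1\}^N$. Since $V_n$ is finite, the strict inequalities persist for small $\delta$.

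For (2), let $y\in mT$ with $m\geq1$ an integer, and write $c_j:=c_j(y)$. With $U$ uniform on $[0,1)$, define a random point $z\in V_m$ by $z_j:=\lfloor c_{j+1}+U\rfloor-\lfloor c_j+U\rfloor$. Each sum $z_i+\dots+z_{j-1}$ has mean $c_j-c_i$ and takes one of two consecutive integer values. Writing $\psi(s):=\{s\}(1-\{s\})$, where $\{s\}$ is the fractional part, we get
$$\mathbb{E}\,Q_\delta(z-y)=F-\delta P,\qquad F:=\sum_{0\leq i<j\leq n}\psi(c_j-c_i),\qquad P:=\sum_{j=0}^n\psi(c_{j+1}-c_j).$$
Regard $F$ and $P$ as functions of $N$ points $c_0,\dots,c_n$ on the circle $\R/\mathbb{Z}$, up to rotation. Once the cyclic order of the points is fixed, $F-\delta P$ is a strictly concave function of the $N$ gaps between them. Indeed, it is a positive combination of terms $s(1-s)$, where $s$ runs over sums of consecutive gaps, including every single gap. Since $F$ is invariant under cyclic shifts of the gaps, it is maximized exactly by the equally spaced configurations. Among these, $P$ is minimized exactly by the two configurations $c_j\equiv j/N$ and $c_j\equiv-j/N$.

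Every maximizer of $F-\delta P$ has $P$ at most its value at these two configurations, and has $F$ within $O(\delta)$ of its maximum. So as $\delta\to0$, the maximizers approach these two configurations, and for small $\delta$ they have the natural cyclic order or its reverse. For these two orders $P$ is also invariant under cyclic shifts of the gaps, so the two configurations are the only maximizers. Taking $y=u$ shows that the maximum is $R^2$. Therefore $y\in(n-1)T$ is at distance less than $R$ from $V_{n-1}$ unless all $y_j\equiv1/N$ or all $y_j\equiv-1/N\pmod1$. The first possibility means that $y\in u+V_{n-2}$, and the second would make the coordinate sum at least $n$. This proves (2).

Fix such a $\delta$, with associated inner product $\langle\cdot,\cdot\rangle$. Define $b_i\in H_0$ by $\langle b_i,w\rangle=w_i$ for all $w\in H_0$, and for small $\epsilon>0$ let
$$A:=V\cup\{e_i+\epsilon b_i:0\leq i\leq n\}\subset H_1.$$
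Every point of $nA(n)$ has the form $z+\epsilon b$, where $z\in V_n$ and $b$ is a sum of at most $n$ vectors $b_i$ with $z_i\geq1$. If $z\in\{0,1\}^N$, then $\langle b_i,z-nu\rangle=1/N>0$ for each of these $b_i$, so $z+\epsilon b$ is at distance at least $R$ from $nu$. For all other $z$ the same holds by (1), once $\epsilon$ is small. Hence $n\,d(A(n))\geq R$.

On the other hand, every point $y\in(n-1)\co(A)$ is at distance less than $R$ from $(n-1)A(n-1)$. To see this, first let $y=u+z$ with $z\in V_{n-2}$. As $n\geq3$, we can choose $i$ with $z_i\geq1$, and any $j\neq i$. The point $z+e_j+\epsilon b_i$ lies in $(n-1)A(n-1)$, and it is at distance less than $R$ from $y$ for small $\epsilon$, because $\langle b_i,e_j-u\rangle=-1/N<0$. The other points of $(n-1)T$ are covered by (2). The points outside $(n-1)T$ are within $O(\epsilon)$ of its relative boundary. This boundary is compact and misses $u+V_{n-2}$, so (2) holds on it with a margin independent of $\epsilon$, which covers these points too. By compactness, $(n-1)\,d(A(n-1))<R\leq n\,d(A(n))$.
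\end{proof}

\begin{proof}[Proof of Theorem \ref{examples}(ii)]
Let $T\subset\R^{n-2}$ be a large regular simplex centered at the origin, and let $V$ be its set of $n-1$ vertices. In $\R^2$, let $G:=\{(0,0),(1,0)\}$, $z:=(\frac1k,1)$ and $D:=\co(G\cup\{z\})$. Define
$$A:=(T\times G)\cup(V\times\{z\})\subset\R^{n-2}\times\R^2,$$
so that $\co(A)=T\times D$. The set $A(k)$ contains $T\times\{(\frac1k,0)\}$, and the triangle $D$ lies in the unit disc around $(\frac1k,0)$. Hence $d(A(k))\leq1$.

Now consider the point $(0,z)\in\co(A)$ and an average of $k+1$ points of $A$. If one of these points lies in $V\times\{z\}$, then the $T$-component of the average has a barycentric coordinate at least $\frac1{k+1}>\frac1{n-1}$. For large $T$, such an average is at distance more than $2$ from $(0,z)$. All other averages lie in $T\times G(k+1)$. Since $k\geq2$, the finite set $G(k+1)\subset\R\times\{0\}$ does not contain $(\frac1k,0)$, so its distance from $z$ is greater than $1$. Hence $d(A(k+1))>1\geq d(A(k))$.
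\end{proof}

\begin{thebibliography}{FMMZ18}

\bibitem[Cas75]{Cassels}
J.~W.~S. Cassels.
Measures of the non-convexity of sets and the Shapley--Folkman--Starr theorem.
\emph{Math. Proc. Cambridge Philos. Soc.}, 78(3):433--436, 1975.

\bibitem[DF04]{DF}
N.~Dyn and E.~Farkhi.
Set-valued approximations with Minkowski averages---convergence and convexification rates.
\emph{Numer. Funct. Anal. Optim.}, 25(3--4):363--377, 2004.

\bibitem[EG69]{EG}
W.~R. Emerson and F.~P. Greenleaf.
Asymptotic behavior of products $C^p=C+\dots+C$ in locally compact abelian groups.
\emph{Trans. Amer. Math. Soc.}, 145:171--204, 1969.

\bibitem[FMMZ16]{FMMZ16}
M.~Fradelizi, M.~Madiman, A.~Marsiglietti, and A.~Zvavitch.
Do Minkowski averages get progressively more convex?
\emph{C. R. Acad. Sci. Paris, Ser. I}, 354:185--189, 2016.

\bibitem[FMMZ18]{FMMZ18}
M.~Fradelizi, M.~Madiman, A.~Marsiglietti, and A.~Zvavitch.
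The convexification effect of Minkowski summation.
\emph{EMS Surv. Math. Sci.}, 5:1--64, 2018.

\bibitem[Joh48]{John}
F.~John.
Extremum problems with inequalities as subsidiary conditions.
In \emph{Studies and Essays Presented to R. Courant on his 60th Birthday}, pages 187--204. Interscience, 1948.

\bibitem[Mey24]{Meyer24}
M.~Meyer.
The Dyn--Farkhi conjecture and the convex hull of a sumset in two dimensions.
arXiv:2407.07033, 2024.

\bibitem[Mey26a]{Meyer26a}
M.~Meyer.
A sharp $p$-subadditive bound for the $\ell_p$ Hausdorff distance from convex hull.
arXiv:2604.20387, 2026.

\bibitem[Mey26b]{Meyer26b}
M.~Meyer.
Norm rigidity and equality cases for the Dyn--Farkhi inequality.
arXiv:2608.13738, 2026.

\bibitem[Sch75]{Schneider}
R.~Schneider.
A measure of convexity for compact sets.
\emph{Pacific J. Math.}, 58(2):617--625, 1975.

\bibitem[Sta69]{Starr}
R.~M. Starr.
Quasi-equilibria in markets with non-convex preferences.
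\emph{Econometrica}, 37:25--38, 1969.

\bibitem[vH26]{vH}
P.~van Hintum.
The sharp threshold for Hausdorff convexification under Minkowski addition.
arXiv:2606.10815, 2026.

\end{thebibliography}

\end{document}
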